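\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The optimal exponent in the invariance principle\\ under the total variation distance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: Let $Q$ be a multilinear polynomial of degree at most $d$, with unit variance and maximal influence $\tau$. Nourdin and Poly proved an invariance principle in total variation, as $\tau\to0$, for homogeneous $Q$ and independent inputs satisfying a Doeblin condition. The best rate available so far is $\tau^{1/(6d+2)}$. We obtain the rate $\tau^{1/(2d)}$, up to a power of $\log(1/\tau)$ for inputs with exponential tails and up to a factor $\tau^{-C/q}$ for inputs with $q$ moments. The exponent $1/(2d)$ cannot be increased. Without the Doeblin condition, and in particular for random signs, the same bound holds in the Kolmogorov distance, while the optimal exponent in the Wasserstein distance is $1/2$ for every $d$.}

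\section{Introduction and main results}

Call a random vector $\X=(X_1,\ldots,X_n)$ {\it standardized} if its coordinates are independent, with mean zero and variance one, and let $\G$ be a standard Gaussian vector. If $\sum a_i^2=1$ and the third moments are bounded, the Berry--Esseen theorem gives
\[
d_{Kol}\Big(\sum a_iX_i,\sum a_iG_i\Big)=O\big(\max_i|a_i|\big),
\]
and this order is the right one. Here $d_{Kol}(U,V)=\sup_y|\Pb(U\le y)-\Pb(V\le y)|$. What is the corresponding rate when the linear form is replaced by a polynomial, and $d_{Kol}$ by the total variation distance $d_{TV}(U,V)=\sup_A|\Pb(U\in A)-\Pb(V\in A)|$?

To make the question precise, fix $d\ge2$ and consider
\begin{equation}\label{Q}
Q(x)=\sum_{1\le|T|\le d}a_T\prod_{i\in T}x_i,\qquad \sum_Ta_T^2=1,\qquad \tau=\max_i\sum_{T\ni i}a_T^2,
\end{equation}
where $T$ runs over subsets of $\{1,\ldots,n\}$. The number $\tau$ is the maximal influence of $Q$. Rotar' \cite{Rot} and Mossel, O'Donnell and Oleszkiewicz \cite{MOO} showed that $Q(\X)$ and $Q(\G)$ are close in law when $\tau$ is small. Closeness in total variation requires some smoothness of the inputs, as Prohorov \cite{Pro} observed for sums. We use the Doeblin condition in the form given in \cite{NP}.

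\begin{defi}
For $p\in(0,1]$ and $\alpha>0$, a random variable belongs to $\mathcal C(p,\alpha)$ if it has the law of $\varepsilon(\alpha U+x_0)+(1-\varepsilon)V$, where $x_0\in\R$, the variables $\varepsilon,U,V$ are independent, $\varepsilon$ is Bernoulli with parameter $p$, and $U$ is uniform on $[-1,1]$.
\end{defi}

\begin{thm}[Nourdin, Poly \cite{NP}]\label{NP}
Let $\X,\Y$ be standardized sequences with coordinates in $\mathcal C(p,\alpha)$ and bounded moments of some order larger than $2$. Then $d_{TV}(Q(\X),Q(\Y))\to0$ along any sequence of homogeneous polynomials (\ref{Q}) of degree $d$ for which $\tau\to0$.
\end{thm}

Bally and Caramellino \cite{BC} made this result quantitative. Assuming moments of all orders, they obtained the rate $\tau^{\theta/(12d+2)}$ for every $\theta<1$. The estimates of Kosov and Zhukova \cite{KZ} improve it to $\tau^{1/(6d+2)}$, with three moments. In both works the constants depend on a lower bound for a leading homogeneous part of $Q$. The exponent $1/(6d+2)$ is also the one proved for $d_{Kol}$ in \cite[Theorem 3.19]{MOO}. All these bounds come from smoothing the test function and applying the Lindeberg estimate $O(\sqrt\tau\,\|\varphi'''\|_\infty)$. For the Wasserstein distance $d_W(U,V)=\sup_{\|\varphi'\|_\infty\le1}|\E\varphi(U)-\E\varphi(V)|$, that method gives $\tau^{1/6}$. To our knowledge, no better exponents were known for general $Q$.

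The main result of this paper is the following. We write $\|\cdot\|_q$ for the $L^q$ norm.

\begin{thm}\label{main}
For each $d\ge2$ there is a constant $C=C(d)$ with the following property. Let $Q$ be as in (\ref{Q}), let $q\ge3$, and let $\X,\Y$ be standardized with $\|X_i\|_q,\|Y_i\|_q\le\beta$ for all $i$. Then
\begin{align}
d_{Kol}(Q(\X),Q(\Y))&\le(q\beta)^C\,\tau^{\frac1{2d}-\frac Cq},\label{kol}\\
d_W(Q(\X),Q(\Y))&\le(q\beta)^C\,\tau^{\frac12-\frac Cq}.\label{was}
\end{align}
If moreover all the $X_i,Y_i$ belong to $\mathcal C(p,\alpha)$, and $\beta\ge\max(1/p,1/\alpha)$, then
\begin{equation}\label{tv}
d_{TV}(Q(\X),Q(\Y))\le(q\beta)^C\,\tau^{\frac1{2d}-\frac Cq}.
\end{equation}
\end{thm}

The polynomial need not be homogeneous, and no moment beyond the second is required to match. Choosing $q$ gives the following consequence.

\begin{cor}\label{cor}
Let $\X,\Y$ be standardized with coordinates in $\mathcal C(p,\alpha)$. If their moments of each order are bounded, then $d_{TV}(Q(\X),Q(\Y))=O(\tau^{\frac1{2d}-\epsilon})$ for every $\epsilon>0$. If $\|X_i\|_q,\|Y_i\|_q\le(\gamma q)^\gamma$ for some $\gamma\ge1$ and all $i$ and $q\ge3$, then
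\[
d_{TV}(Q(\X),Q(\Y))\le C'\,\tau^{\frac1{2d}}\,\log^{C'}(e/\tau),\qquad C'=C'(d,p,\alpha,\gamma).
\]
Without the Doeblin condition, both statements hold for $d_{Kol}$, and for $d_W$ with $\frac12$ in place of $\frac1{2d}$.
\end{cor}

These exponents are the best possible.

\begin{prop}\label{sharp}
Let $d\ge2$, and let the $X_i$ be i.i.d., either uniform on $[-\sqrt3,\sqrt3]$ or uniform on $\{-1,1\}$. There are $c>0$ and polynomials (\ref{Q}) with arbitrarily small $\tau$ such that
\[
d_{TV}(Q(\X),Q(\G))\ge d_{Kol}(Q(\X),Q(\G))\ge c\,\tau^{\frac1{2d}}.
\]
For $d=2$ they can be taken homogeneous. The exponent $\frac12$ in (\ref{was}) cannot be increased either.
\end{prop}

Three limitations should be noted. We do not remove the logarithm in Corollary \ref{cor}. Theorem \ref{main} is informative only when $q$ is large in terms of $d$, so it does not replace the earlier results for heavy tails. Finally, for homogeneous polynomials of degree $d\ge3$ the upper bounds apply, but we do not claim that $1/(2d)$ is optimal within that subclass.

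The proof works one frequency $t$ at a time, for $t$ almost as large as $\tau^{-1/2}$. Its main ingredient, Proposition \ref{loc}, is a stationary phase principle for product measures: only an event on which the partial derivatives of $tQ$ are small contributes to the Lindeberg terms. Several tools are borrowed. Conditioning on the Doeblin decomposition comes from \cite{NP}, and its combination with Kosov's regularity theorem \cite{Kos} from \cite{KZ}. Kane \cite{Kane} combined restrictions to blocks of variables with his strong anticoncentration inequality to study threshold functions, and we use both. Adding a Gaussian component by moment matching is a familiar device in random matrix theory \cite{EY}. Lower bounds based on perturbing a power of a linear form appear, in a setting with few moments, in \cite{HAO}.

Section 2 contains auxiliary lemmas and the proofs of Corollary \ref{cor} and Proposition \ref{sharp}. Section 3 is devoted to Theorem \ref{main}.

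\section{Proofs of the results other than Theorem \ref{main}}

\subsection{Auxiliary lemmas}

Throughout, $C$ denotes constants depending only on $d$. With $q,\beta,\tau$ as in Theorem \ref{main} and a large constant $A=A(d)$, put
\[
K=(q\beta)^A\,\tau^{-A/q},\qquad M=\lfloor q/16\rfloor,\qquad \beta_1=(q\beta)^4.
\]
We write $a\lesssim b$ for $|a|\le K^Cb$ and $a\gtrsim b$ for $a\ge K^{-C}b$, where $C$ does not depend on $A$. Theorem \ref{main} then says that the distances are $\lesssim\tau^{1/(2d)}$, respectively $\lesssim\tau^{1/2}$. They are at most $2$, so we may and do assume that $\tau\le K^{-C_1}$, with $C_1=C_1(d)$ as large as we wish. In particular $q\ge C_1A$.

A quantity is {\it negligible} if it is at most $\tau^{A'}$, where $A'=A'(d,A)$ tends to infinity with $A$. An event holds {\it with overwhelming probability} (w.o.p.) if its complement has negligible probability. Since $K\ge3^{A-1}(q+A\log(1/\tau))$, the numbers $K^{-q/C}$ and $2^{Cq}e^{-K/C}$ are negligible. The constant $A$ is fixed at the end, so that the negligible quantities we meet are at most $\tau^{10}$.

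A standardized vector is {\it admissible} if $\|X_i\|_q\le\beta_1$ for all $i$. It is {\it $c$-smooth} if it has the law of $\Z+c\G$, with $\Z$ independent of $\G$ and having independent coordinates. Both properties are preserved when the laws are mixed coordinate by coordinate.

Multilinear polynomials always have degree at most $d$, and their coefficients may be vectors. For such a polynomial $R$, let $\|R\|$ be the Euclidean norm of its coefficients and $R^{(k)}$ its homogeneous part of degree $k$. Put $\Inf_i(R)=\|\partial_iR\|^2$, so that $\sum_i\Inf_i(R)\le d\|R\|^2$. Put also $\partial_T=\prod_{i\in T}\partial_i$ and $\nabla^kR=(\partial_TR)_{|T|=k}$.

\begin{lemma}\label{mom}
Let the $X_i$ be independent and centered, with $\|X_i\|_q\le\beta_1$, and let $R,R_1,R_2,\ldots$ be multilinear.
\begin{enumerate}
\item $\|R(\X)\|_q\le K^{1/4}\|R\|$. Hence $|R(\X)|\le K^{1/2}\|R\|$ w.o.p.
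\item If $\eta\ge\tau$, $\max_i\|R_i\|\le\eta$ and $\sum_i\|R_i\|^2\le\tau^{-4}$, then $\max_i|R_i(\X)|\le K^{1/2}\eta$ w.o.p.
\item If $R$ is not constant, there is $k\in\{1,\ldots,d\}$, called the effective degree of $R$, such that $\|R^{(k)}\|\ge K^{-d}\|R-R(0)\|$ and, w.o.p.,
\[
|\nabla^kR(\X)-\nabla^kR(0)|\le K^{-1/4}\|R^{(k)}\|.
\]
In particular $|\nabla^kR(\X)|\gtrsim\|R-R(0)\|$ w.o.p.
\end{enumerate}
\end{lemma}
{\it Proof}. 1. Burkholder's inequality \cite{Bur} gives $\|\sum\xi_i\|_q\le q(\sum\|\xi_i\|_q^2)^{1/2}$ for martingale differences in a Euclidean space. Ordering the monomials by their last variable and using induction on $k$, we get $\|R^{(k)}(\X)\|_q\le(q\beta_1)^k\|R^{(k)}\|$; see also \cite[Lemma 2.1]{BC}. Sum over $k$.

2. By Markov's inequality the exceptional probability is at most $\sum_i(K^{-1/4}\|R_i\|/\eta)^q\le K^{-q/4}\tau^{-6}$.

3. Choose $k\ge1$ maximizing $K^k\|R^{(k)}\|$. The lower bound follows, and $\|R^{(j)}\|\le\|R^{(k)}\|/K$ for $j>k$. Thus $\|\nabla^kR-\nabla^kR(0)\|\le C\|R^{(k)}\|/K$, and point 1 applies. Finally, $|\nabla^kR(0)|=\|R^{(k)}\|$.\fin

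\begin{lemma}\label{kane}
If $\X$ is $c$-smooth, $R$ is real and multilinear, and $1\le k<d$, then
\[
\Pb\big(|\nabla^kR(\X)|<\delta\,|\nabla^{k+1}R(\X)|\big)\le C\delta/c\qquad(\delta>0).
\]
\end{lemma}
{\it Proof}. Kane \cite[Lemma 9]{Kane} proved that $\Pb(|g(\G)|<\delta|\langle\nabla g(\G),\G'\rangle|)\le C\delta$ for any real polynomial $g$ of degree at most $d$, where $\G'$ is an independent copy of $\G$. Condition on $\Z$, and apply this to $g(y)=\langle\Gamma,\nabla^kR(\Z+cy)\rangle$, with $\Gamma$ another independent standard Gaussian vector. Given $\Z$ and $\G$, the Paley--Zygmund inequality gives $|\langle\nabla g(\G),\G'\rangle|\ge\frac c2|\nabla^{k+1}R(\X)|$ with probability at least $1/16$. Chebyshev's inequality gives $|g(\G)|\le8|\nabla^kR(\X)|$ with probability at least $63/64$. Both hold with probability at least $3/64$, and the claim follows.\fin

The next lemma is the only place where the Doeblin condition is used.

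\begin{lemma}\label{reg}
Let $\X=\G$, or let $\X$ satisfy the assumptions of (\ref{tv}). Then $d_{TV}(Q(\X)+h,Q(\X))\lesssim|h|^{1/d}+\tau$ for all $h\in\R$.
\end{lemma}
{\it Proof}. By Kosov's theorem \cite{Kos} (see also \cite[Theorem 2.1]{KZ}), if $F$ is a polynomial of degree at most $d$ in a log-concave random vector, then $d_{TV}(F+h,F)\le C|h|^{1/d}(\Var F)^{-1/(2d)}$. This settles the Gaussian case.

In the other case write $X_i=\bar X_i+\alpha\varepsilon_iU_i$, where $\bar X_i=\E[X_i|\varepsilon_i,V_i]$, and condition on all the $\varepsilon_i,V_i$. It suffices to show that the conditional variance of $Q(\X)$ is $\gtrsim1$ outside an event of probability $\lesssim\tau$. Let $B=\{i:\varepsilon_i=1\}$ and let $k$ be the effective degree of $Q$. The conditional variance is at least
\[
(\alpha^2/3)^k\sum_{T\subset B,\,|T|=k}\partial_TQ(\bar\X)^2.
\]
The variable $\Sigma=\sum_{T\subset B,|T|=k}a_T^2$ has mean $p^k\|Q^{(k)}\|^2\gtrsim1$. By the Efron--Stein inequality, its variance is at most $\sum_i\Inf_i(Q)^2\le d\tau$. So $\Sigma\ge\frac12\E\Sigma\ge4K^{-1/2}\|Q^{(k)}\|^2$ outside an event of probability $\lesssim\tau$. Lemma \ref{mom} (point 3), applied to $\bar\X$, concludes the proof.\fin

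Let $\mathcal F$ be the class of functions $f:\R\to\mathbb C$ bounded by $1$ whose Fourier transform is supported in $\{1/2\le|\xi|\le2\}$. It contains $y\mapsto e^{iy}$ and is invariant under translations. If $f\in\mathcal F$, then $2^{-m}f^{(m)}\in\mathcal F$ by Bernstein's inequality, and $f$ has a primitive bounded by an absolute constant.

We shall use Lindeberg's method in a form where all terms are expectations under the same measure.

\begin{lemma}\label{lin}
Let $\X,\Y$ be admissible, with $|\E X_i^j-\E Y_i^j|\le\vartheta K^j$ for all $i$ and $j\le M$, where $\vartheta\le1$. For $s\in[0,1]$, let $\X^s$ be the admissible vector whose $i$th coordinate has law $(1-s)\mathrm{Law}(X_i)+s\,\mathrm{Law}(Y_i)$. Let $F(x)=f(P(x))\chi(\langle w,x\rangle+w_0)$, where $f\in\mathcal F$, $\|\chi^{(j)}\|_\infty\le K^j$ for $0\le j\le M+1$, and $P$ is real and multilinear, with
\[
\|P\|,\ |w|\le\tau^{-1},\qquad \Inf_i(P)^{1/2},\ |w_i|\le K^{-6}.
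\]
Then, up to a negligible error,
\[
\frac d{ds}\E F(\X^s)=\sum_{m=3}^M\sum_i\gamma_{m,i}\,\E\,\partial_i^mF(\X^s).
\]
The numbers $\gamma_{m,i}=\gamma_{m,i}(s)$ satisfy $|\gamma_{m,i}|\le\vartheta K^{2m}$, and $\gamma_{3,i}=0$ if $\E X_i^3=\E Y_i^3$.
\end{lemma}
{\it Proof}. Write $\phi_U(z)=\sum_{j\le M}\E U^jz^j/j!$, and let the $\gamma_{m,i}$ be the Taylor coefficients of $(\phi_{Y_i}-\phi_{X_i})/\phi_{X_i^s}$. Those of order at most $2$ vanish, and $6\gamma_{3,i}=\E Y_i^3-\E X_i^3$. On the disc $|z|\le K^{-2}$ the quotient is bounded by $\vartheta$, so Cauchy's estimate gives the stated bound. By construction,
\[
\E g(Y_i)-\E g(X_i)=\sum_{m=3}^M\gamma_{m,i}\,\E g^{(m)}(X_i^s)
\]
for polynomials $g$ of degree at most $M$. By Taylor's formula, the same holds for smooth $g$ with an error at most $K^{3M}\|g^{(M+1)}\|_\infty$.

The derivative of $\E F(\X^s)$ is the sum over $i$ of the left-hand side, applied to $F$ as a function of $x_i$ and averaged over the other coordinates of $\X^s$. Since $\partial_iP$ does not depend on $x_i$, the total error is at most
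\[
K^{3M}\sum_i\E\big(2|\partial_iP(\X^s)|+K|w_i|\big)^{M+1}\lesssim K^{3M}(3K^{-5})^{M-1}\tau^{-2},
\]
which is negligible.\fin

\subsection{Proof of Corollary \ref{cor}}

For the first statement, apply Theorem \ref{main} with $q\ge C/\epsilon$. For the second, take $q=3+\log(1/\tau)$ and $\beta=\max((\gamma q)^\gamma,1/p,1/\alpha)$, and note that $\tau^{-C/q}\le e^C$. The other two distances are treated in the same way.\fin

\subsection{Proof of Proposition \ref{sharp}}

Let $N\sim N(0,1)$ be independent of $\X$ and $\G$. Expand $y^d=\sum_{j=0}^dc_jH_j(y)$ in monic Hermite polynomials, and put
\[
R_m(x)=\sum_{j=1}^dc_jm^{-j/2}\sum_{i_1,\ldots,i_j\le m\ \rm distinct}x_{i_1}\cdots x_{i_j}.
\]
The influences of $R_m$ are $O(1/m)$. By Newton's identities, the law of large numbers and the central limit theorem, $R_m(\X)$ and $R_m(\G)$ both converge in law to $N^d-c_0$. Let $Q$ be the normalization of $R_m+hx_0$, where $x_0$ is a new variable and $h>0$ is small. For large $m$ its maximal influence is of order $h^2$. As $m\to\infty$, the distance $d_{Kol}(Q(\X),Q(\G))$ tends to $d_{Kol}(N^d+hX_0,N^d+hG_0)$. We must bound the latter from below by a multiple of $h^{1/d}$.

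Let $g(y)=\max(y,0)^{1/d}$ for even $d$, and $g(y)=\mathrm{sign}(y)|y|^{1/d}$ for odd $d$. As $h\to0$, the quantity $h^{-1/d}(\Pb(N^d\le hy)-\Pb(N^d\le0))$ tends to $c'g(y)$ for some $c'>0$, and it is dominated by $|y|^{1/d}$. Hence
\[
h^{-1/d}\big(\Pb(N^d+hX_0\le hy)-\Pb(N^d+hG_0\le hy)\big)\to c'\big(\E g(y-X_0)-\E g(y-G_0)\big).
\]
As $y\to+\infty$, the last bracket equals $\frac1{24}(\E X_0^4-3)g^{(4)}(y)+O(y^{1/d-5})$. It is therefore nonzero for some $y$, which gives the lower bound. For $d=2$ the polynomial $R_m$ is homogeneous, and the same argument works with $hx_0x_{-1}$ in place of $hx_0$.

Finally, take $Q=n^{-1/2}\sum x_i$ and bounded i.i.d.\ inputs with $\E X_1^3\ne0$. Then $|\E e^{iQ(\X)}-e^{-1/2}|$ is of order $n^{-1/2}=\sqrt\tau$, so $d_W(Q(\X),Q(\G))$ is at least of that order.\fin

\section{Proof of Theorem \ref{main}}

By the triangle inequality it suffices to compare $\X$ with $\G$. The proof has seven steps. The first three establish the following localization principle, in which $P$, $P_i=\partial_iP$, $\nabla^kP$ and $W$ stand for their values at $\X$.

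\begin{prop}\label{loc}
Let $\X$ be admissible and $\tau\le\eta\le K^{-2}$. Let $P$ be real and multilinear, with $\|P-P(0)\|\le\tau^{-1}$ and $\max_i\Inf_i(P)\le\eta^2$. On an enlarged probability space there is an event $\Omega$ with the following properties.
\begin{itemize}
\item[(i)] For every $f\in\mathcal F$ and every polynomial $W$ of degree at most $dq$, multilinear or not, $|\E[f(P)W\1_{\Omega^c}]|$ is at most a negligible multiple of $\|W\|_4$.
\item[(ii)] $\1_\Omega\sum_iP_i^4\lesssim\eta^2$ w.o.p.
\item[(iii)] If $\X$ is $c$-smooth and $1\le u\le\tau^{-2}$, then
\[
\Pb\Big(\Omega\cap\big\{\max_{1\le k\le d}|\nabla^kP|^{1/k}\ge u\big\}\Big)\lesssim\frac1{cu}.
\]
Moreover $\E[\1_\Omega(1+|\nabla P|)]\lesssim1/c$.
\end{itemize}
\end{prop}

{\bf Step 1: The event $\Omega$ and property (i)}. We may assume that $P(0)=0$. Let $\omega_1,\ldots,\omega_n$ be i.i.d.\ uniform on $[0,1]$ and independent of $\X$. A {\it level} is an integer $l\ge0$ such that $r_l:=K^{-l}\ge\tau^2$; there are at most $K$ levels. Put
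\[
B_l=\{j:\omega_j\le r_l^2\},\qquad \mathcal G_l=\sigma\big(\omega,(X_j)_{j\notin B_l}\big).
\]
The blocks $B_l$ decrease and the $\sigma$-fields $\mathcal G_l$ increase. At level $l$, define
\[
\mu_j=\E[P_j|\mathcal G_l],\qquad\rho_j^2=\Var(P_j|\mathcal G_l),\qquad J_l=\{j\in B_l:K^2\rho_j\le|\mu_j|\le1/K\}.
\]
Call $l$ {\it good} if $\sum_{j\in J_l}\mu_j^2\ge K$, and let $\Omega$ be the event that no level is good.

The event that $l$ is the first good level belongs to $\mathcal G_l$. Work on this event, conditionally on $\mathcal G_l$, and choose $J\subset J_l$ with $K\le\sum_J\mu_j^2\le K+1$. As a polynomial in $(X_j)_{j\in B_l}$,
\[
P=\bar P+L+R,\qquad L=\sum_{j\in J}\mu_jX_j,
\]
where $\bar P$ collects the monomials that contain no variable of $J$. Each monomial of $R$ has degree at least $2$ and contains some $X_j$ with $j\in J$. Hence $\|R\|^2\le\sum_J\rho_j^2\le K^{-2}$, and the conditional $L^q$ norm of $R$ is at most $K^{-3/4}$.

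Let $1/4\le|\xi|\le4$. In the conditional expectation of $We^{i\xi P}$, replace $e^{i\xi R}$ by its Taylor polynomial of degree $M-1$. The error is at most $(4K^{-3/4})^M$ times the conditional $L^2$ norm of $W$. Let $\widetilde W$ be the product of $W$ and this Taylor polynomial. Its conditional $L^2$ norm is at most twice the conditional $L^4$ norm of $W$, and each of its monomials involves at most $2dq$ variables.

Now condition also on the $X_j$ with $j\notin J$, which fixes $\bar P$. The Hoeffding decomposition of $\widetilde W$ has no component of order larger than $2dq$. Put $z_j=1-|\E e^{i\xi\mu_jX_j}|^2$. Since $|\mu_j|\le1/K$ and $\E|X_j|^3\le K^{1/2}$, we have $z_j\ge\mu_j^2/32$. The components of $e^{i\xi L}$ of order at most $2dq$ have total squared norm
\[
\sum_{T\subset J,\,|T|\le2dq}\ \prod_{j\in T}z_j\prod_{j\in J\setminus T}(1-z_j)\le2^{2dq}\prod_{j\in J}\Big(1-\frac{z_j}2\Big)\le2^{2dq}e^{-K/64},
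\]
which is negligible. The Cauchy--Schwarz inequality and a sum over $l$ give
\[
|\E[e^{i\xi P}W\1_{\Omega^c}]|\le\epsilon\|W\|_4\qquad(1/4\le|\xi|\le4),
\]
with $\epsilon$ negligible.

To pass to $f\in\mathcal F$, let $\nu(dy)=\E[W\1_{\Omega^c};P\in dy]$. Let $\psi$ be an even Schwartz function whose Fourier transform equals $1$ near $\{1/2\le|\xi|\le2\}$ and is supported in $\{1/4\le|\xi|\le4\}$. Then $\int f\,d\nu=\int f\cdot(\nu*\psi)$, while
\[
\|\nu*\psi\|_\infty\le C\epsilon\|W\|_4,\qquad\int|y|\,|\nu*\psi(y)|\,dy\le C\tau^{-1}\|W\|_4.
\]
Splitting the integral at $|y|=\epsilon^{-1/2}$ proves (i).\medskip

{\bf Step 2: A gradient inequality on $\Omega$}. We show that there is $C_*=C_*(d)$ such that, for each level $l$ and each set of indices $I$ depending only on $\X$, w.o.p.,
\begin{equation}\label{grad}
\1_\Omega\ r_l^2\sum_{j\in I}P_j^2\le K^{C_*}\Big(1+\sum_{j\in I}\ \sum_{T\ni j,\,|T|\ge2}r_l^{2|T|}(\partial_TP)^2\Big).
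\end{equation}
Put $s_j^2=\sum_{T\ni j}(\partial_TP)^2$. By Lemma \ref{mom}, w.o.p.,
\begin{equation}\label{sj}
\max_j s_j\le K\eta\le1/K,\qquad\max_j|\mu_j|\le1/K,\qquad\sum_js_j^2\lesssim\tau^{-2}.
\end{equation}
Fix $j\in B_l$ and apply points 1 and 3 of the same lemma to $P_j$, conditionally on $\mathcal G_l$. We obtain, w.o.p.,
\[
|P_j-\mu_j|\le K\rho_j,\qquad\rho_j^2\lesssim\sum_{T\subset B_l,\,T\ni j,\,|T|\ge2}(\partial_TP)^2.
\]
Call $j$ exceptional if one of these bounds fails. No union bound is available, because $n$ is arbitrary. However, the sum of $P_j^2$ over the exceptional indices has expectation at most $\sum_j\|P_j\|_4^2\,\Pb(j\text{ exceptional})^{1/2}$, which is negligible. So this sum is at most $1$ w.o.p. For the other $j\in B_l$, the definition of $J_l$ and (\ref{sj}) give $P_j^2\le2\mu_j^2\1_{\{j\in J_l\}}+4K^4\rho_j^2$. On $\Omega$ the level $l$ is not good. Hence, w.o.p.,
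\begin{equation}\label{block}
\1_\Omega\sum_{j\in I\cap B_l}P_j^2\lesssim1+\Sigma,\qquad\Sigma=\sum_{T\subset B_l,\,|T|\ge2}|T\cap I|\,(\partial_TP)^2.
\end{equation}

Now fix $\X$ with $\max_js_j\le1$, so that only $\omega$ is random. The sum on the left of (\ref{block}) has independent terms in $[0,1]$ and mean $r_l^2\sum_IP_j^2$. If this mean is at most $K$, then (\ref{grad}) is trivial. Otherwise, by Chernoff's bound, the sum is w.o.p.\ at least half its mean.

On the right, adding one index $j$ to $B_l$ increases $\Sigma$ by at most $ds_j^2\le d$. Expanding one factor $\Sigma$ and conditioning on $T\subset B_l$, we get
\[
\E_\omega\Sigma^{m+1}\le\E_\omega\Sigma\cdot\E_\omega(\Sigma+d^2)^m.
\]
By induction, $(\E_\omega\Sigma^m)^{1/m}\le\E_\omega\Sigma+md^2$. Markov's inequality with $m=\lfloor q\rfloor$ shows that $\Sigma\le K(1+\E_\omega\Sigma)$ w.o.p. Since $\E_\omega\Sigma$ is the double sum in (\ref{grad}), that inequality is proved.\medskip

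{\bf Step 3: Properties (ii) and (iii)}. Let $C'=\lceil C_*/2\rceil+2$. For $r_l\ge\tau$, apply (\ref{grad}) to
\[
I_l=\{j:r_{l+1}s_j<|P_j|\le r_ls_j\},
\]
at the level $l+C'$. With $r=r_{l+C'}$, the double sum is at most
\[
r^4\sum_{I_l}s_j^2\le K^{2-2C'}r^2\sum_{I_l}P_j^2,
\]
so it can be absorbed in the left-hand side. Thus $r_l^2\sum_{I_l}P_j^2\lesssim1$ on $\Omega$, w.o.p., and (\ref{sj}) gives
\[
\sum_{I_l}P_j^4\le r_l^2\,(\max_js_j^2)\sum_{I_l}P_j^2\lesssim\eta^2.
\]
The indices outside all the $I_l$ satisfy $|P_j|\le\tau s_j$, and contribute at most $\tau^4\sum s_j^4\lesssim\eta^2$. This proves (ii).

For (iii) we may assume that $u\ge K^{C'+1}$. Choose a level with $K^{C'}\le r_lu\le K^{C'+1}$, and put $y_k=r_l^k|\nabla^kP|$. On the event in (iii) we have $\max_ky_k\ge K^{C'}$. Moreover (\ref{grad}), with $I=\{1,\ldots,n\}$, gives w.o.p.
\[
y_1^2\le K^{C_*}\Big(1+d\sum_{k\ge2}y_k^2\Big).
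\]
These two inequalities are incompatible with $y_{k+1}\le K^{-C'}y_k$ for all $k<d$. Hence $|\nabla^kP|<K^{C'}r_l|\nabla^{k+1}P|$ for some $k<d$. By Lemma \ref{kane}, this has probability $\lesssim r_l/c\lesssim1/(cu)$.

The last assertion follows by summing over dyadic $u$, because the contribution of $\{|\nabla P|>\tau^{-2}\}$ is negligible. Proposition \ref{loc} is proved.\medskip

{\bf Convention}. Let $t_*$ be the largest power of $2$ not exceeding $\tau^{-1/2}K^{-C_0}$, where $C_0=C_0(d)$ is large. In Steps 4--6 we fix $f\in\mathcal F$ and $1\le t\le t_*$, and put
\[
P=tQ,\qquad\eta=t\sqrt\tau\le K^{-C_0},\qquad\Delta(\X,\Y)=|\E f(P(\X))-\E f(P(\Y))|.
\]
The exponents hidden in $\lesssim$ in these steps do not depend on $C_0$. Note that $\eta^{1/d}t^{-1/d}=\tau^{1/(2d)}$.\medskip

{\bf Step 4: Adding a Gaussian component}. Let $\X$ be as in Theorem \ref{main}. Let $\nu_i$ be the two-point law with mean $0$, variance $1$ and third moment $4\E X_i^3$; its atoms are bounded by $4\beta^3+1$. For $0<c\le1/2$ put $\theta=\frac13((1-c^2)^{-3/2}-1)\le c^2$, and
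\[
X_i^{(c)}=cG_i+\sqrt{1-c^2}\,X_i',\qquad\mathrm{Law}(X_i')=(1-\theta)\mathrm{Law}(X_i)+\theta\nu_i,
\]
all the variables being independent. The vector $\X^{(c)}$ is admissible and $c$-smooth, and it has the same third moments as $\X$. The binomial formula gives $|\E(X_i^{(c)})^j-\E X_i^j|\le\frac12c^2K^j$ for $j\le M$. We claim that
\begin{equation}\label{add}
\Delta(\X,\X^{(1/2)})\lesssim\eta^2t^{-1/d}+\tau.
\end{equation}

Apply Lemma \ref{lin} to $\X^{(c)}$ and $\X^{(c/2)}$, with $\vartheta=c^2$ and $\chi\equiv1$. Up to a negligible error, the derivative along the path is
\[
\sum_{m=4}^M\E[2^{-m}f^{(m)}(P)\,W_m],\qquad W_m=2^m\sum_i\gamma_{m,i}P_i^m,
\]
and $\|W_m\|_4\le c^2K^{3m}\eta^{m-2}dt^2\lesssim c^2t^2$. The vector $\X^s$ is $c/2$-smooth, and we apply Proposition \ref{loc} to it. By (i), $\Omega^c$ contributes a negligible amount. By (ii) and the bound $\max_i|P_i|\le K\eta$, we have $\1_\Omega W_m\lesssim c^2\eta^2$ w.o.p. By Lemma \ref{mom} (point 3), $\max_k|\nabla^kP|^{1/k}\gtrsim t^{1/d}$ w.o.p., so (iii) gives $\Pb(\Omega)\lesssim t^{-1/d}/c$. Therefore, up to a negligible error,
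\[
\Delta(\X^{(c)},\X^{(c/2)})\lesssim c\,\eta^2t^{-1/d}.
\]
Sum this over $c=1/2,1/4,\ldots$ until $c\le\tau^2$. For that last value, compare $\X^{(c)}$ with $\X$ by Lemma \ref{lin} and the bound $\|W_m\|_4\lesssim c^2t^2\le\tau$ alone. This proves (\ref{add}).\medskip

{\bf Step 5: Comparison inside a slab}. In Steps 5 and 6, $\X$ and $\Y$ are any admissible and $\frac12$-smooth vectors; their third moments may differ. Fix an even function $\chi$ of Gevrey class $2$, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Its derivatives satisfy the bounds of Lemma \ref{lin}. Let $v$ be a unit vector with $\max_i|v_i|\lesssim\sqrt\tau$, let $a\in\R$, and put
\[
S(x)=\langle v,x\rangle-a,\qquad b=\tau^{1/(2d)}/\eta,\qquad F=f(P)\,\chi(S/b).
\]
We shall prove that
\begin{equation}\label{slab}
|\E F(\X)-\E F(\Y)|\lesssim\eta b=\tau^{1/(2d)}\qquad\text{and}\qquad\Delta(\X,\Y)\lesssim\eta.
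\end{equation}

Since $\max_i|v_i|/b\le\eta$, Lemma \ref{lin} applies to $F$, with $\vartheta=1$. Write $\X^s=\Z+\G/2$ and $\zeta=\langle v,\G\rangle$. Let $\partial_v=\sum v_i\partial_i$ and $D_i=\partial_i-v_i\partial_v$, so that $D_iS=0$. Gaussian integration by parts in the direction $v$ gives
\[
\E\,\partial_i^mF=\sum_{j=0}^m\binom mj(2v_i)^j\,\E\big[\chi(S/b)\,H_j(\zeta)\,D_i^{m-j}f(P)\big],
\]
where the Hermite polynomials satisfy $|H_j(\zeta)|\le(|\zeta|+\sqrt j)^j$. Because $\partial_i^2P=0$,
\[
D_i^lP=(-v_i)^{l-1}g_{i,l},\qquad g_{i,l}=l\,\partial_v^{l-1}P_i-v_i\,\partial_v^lP\qquad(l\ge1).
\]
The $g_{i,l}$ are multilinear and vanish for $l>d$. They satisfy $\|g_{i,l}\|\le C\sigma_i$, where $\sigma_i=t(\Inf_i(Q)^{1/2}+|v_i|)\lesssim\eta$ and $\sum\sigma_i^2\le Ct^2$. By Lemma \ref{mom},
\[
\Lambda:=\max_{i,l}\max(|v_i|,|g_{i,l}|)\lesssim\eta\quad\text{w.o.p.}
\]

By Fa\`a di Bruno's formula we can write, up to a negligible error,
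\begin{equation}\label{der}
\frac d{ds}\E F(\X^s)=\sum_{h=0}^M\E[\chi(S/b)\,f_h(P)\,W_h],\qquad f_h=2^{-h}f^{(h)}\in\mathcal F.
\end{equation}
Here $W_h$ is a sum, over $3\le m\le M$ and over $i$, of at most $K^m$ terms. Each term is a coefficient bounded by $K^{3m}$, times some $H_j(\zeta)$ with $j\le m$, times a product of $m$ factors taken among $v_i$, $D_iP$ and the $g_{i,l}$ with $l\ge2$. In this product, each factor $g_{i,l}$ with $l\ge2$ comes with at least one factor $v_i$ of its own. So either the product is $(D_iP)^m$, or it contains $v_i$ and a second factor equal to $v_i$ or $D_iP$. In both cases it is bounded by
\[
\Lambda^{m-3}\,\big(|D_iP|+|v_i|\big)\big((D_iP)^2+\Lambda|v_i|\big).
\]
Sum over $i$ by the Cauchy--Schwarz inequality, and then over $m$, using $\eta\le K^{-C_0}$. With $|DP|^2=\sum_i(D_iP)^2$, we find that, w.o.p.,
\begin{equation}\label{Wh}
W_h\lesssim(1+|DP|)\Big(\Big(\sum_i(D_iP)^4\Big)^{1/2}+\eta\Big).
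\end{equation}
H\"older's inequality also gives $\|W_h\|_8\le\sum_mK^{Cm}\sum_i\sigma_i^m\lesssim t^2$.

We now condition on $(\Z,\zeta)$, which fixes $S$, and denote the conditional expectation by $\E'$. Write $\G=\zeta v+\G'-\langle v,\G'\rangle v$, with $\G'$ standard Gaussian and independent of $(\Z,\zeta)$. Then $P$ becomes a polynomial in $\G'$, on which $\partial/\partial G_i'$ acts as $D_i/2$. It is no longer multilinear, but it is nearly so. Split its Hermite expansion as $P=\widehat P+R$, where $\widehat P$ is the multilinear part. Each term of $R$ has degree at least $2$ in some variable, so
\[
\E'R^2\le\sum_i\E'(D_i^2P)^2\le\max_i\E'g_{i,2}^2,\qquad\Inf_i(\widehat P)\le\E'g_{i,1}^2.
\]
By Jensen's inequality and the proof of Lemma \ref{mom} (point 2), these quantities are all $\lesssim\eta^2$ w.o.p. Likewise $\|\widehat P-\widehat P(0)\|\lesssim t$ w.o.p. For such values of $(\Z,\zeta)$, Proposition \ref{loc} applies to $\widehat P$ and $\G'$, with $c=1$ and with $K^C\eta$ in place of $\eta$. Let $\Omega$ be the resulting event. By Gaussian hypercontractivity, the conditional $L^q$ norms of $R$ and $|\nabla R|$ are $\lesssim\eta$, and hence at most $1/K$.

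Expand $f_h(\widehat P+R)$ by Taylor's formula around $\widehat P$, with remainder at most $(2|R|)^M$. Apply (i) to the weights $W_hR^k$, $k<M$, which have degree at most $2dM$ in $\G'$. This shows that $\E'[f_h(P)W_h\1_{\Omega^c}]$ is at most a negligible multiple of $(\E'W_h^8)^{1/8}$.

On $\Omega$, use $\frac12D_iP=\partial_i\widehat P+\partial_iR$, together with (ii) and (\ref{Wh}). We get $W_h\lesssim\eta(1+|\nabla\widehat P|)$ w.o.p., and $\E'[\1_\Omega(1+|\nabla\widehat P|)]\lesssim1$ by (iii). The exceptional events contribute negligibly to (\ref{der}), by the bound on $\|W_h\|_8$. Thus
\[
\frac d{ds}\E F(\X^s)\lesssim\eta\,\E\chi(S/b)+\tau.
\]
Given $\Z$, the variable $S$ is Gaussian with variance $1/4$, so $\E\chi(S/b)\le4b$. This proves the first part of (\ref{slab}). The same computation with $v=0$ and $\chi\equiv1$, in which $D_i=\partial_i$ and $R=0$, proves the second.\medskip

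{\bf Step 6: Choosing the slab}. We show that
\begin{equation}\label{smooth}
\Delta(\X,\Y)\lesssim\tau^{1/(2d)}.
\end{equation}
Suppose first that, for some $k\le d-1$,
\begin{equation}\label{easy}
|\nabla^kQ|\gtrsim1\quad\text{w.o.p., both at $\X$ and at $\Y$.}
\end{equation}
Then (i), with $W=1$, and (iii) show that $\E f(P(\X))$ and $\E f(P(\Y))$ are $\lesssim t^{-1/(d-1)}$. With (\ref{slab}) this gives
\[
\Delta(\X,\Y)\lesssim\min\big(\eta,t^{-1/(d-1)}\big)\le\eta^{1/d}t^{-1/d},
\]
which is (\ref{smooth}).

Condition (\ref{easy}) holds if the effective degree of $Q$ is less than $d$. So assume that it equals $d$. The symmetric tensor $\Theta$ of $d$th derivatives of $Q$ is constant, and its Hilbert--Schmidt norm $h$ satisfies $h\gtrsim1$. The tensor of derivatives of order $d-1$ at $x$ is $\Phi x+\Phi_0$, where $\Phi x=\Theta(x,\cdot,\ldots,\cdot)$ and $\Phi_0$ is constant. Let $E\subset\R^n$ be spanned by the singular vectors of $\Phi$ with singular value larger than $h/K$, so that $\dim E\le K^2$. Let $\Pi$ be the orthogonal projection onto $E^\perp$.

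Assume that $\|\Phi\Pi\|_{HS}\ge h/(2d)$, and write $\X=\Z+\G/2$. Given $\Z$, consider the norm of the projection of $\Phi\X+\Phi_0$ on $\Phi(E^\perp)$. It is an $h/(2K)$-Lipschitz function of $\G$, with second moment at least $h^2/(16d^2)$. By Gaussian concentration it exceeds $h/(10d)$ w.o.p. The same is true for $\Y$, so (\ref{easy}) holds with $k=d-1$.

It remains to treat the case $\|\Phi\Pi\|_{HS}<h/(2d)$. By symmetry of $\Theta$, its restriction to $E^d$ then has norm at least $h/2$. One of its entries in an orthonormal basis of $E$ is therefore at least $hK^{-d}/2$ in absolute value. By polarization,
\[
\lambda:=\max_{|v|=1}|\Theta(v,\ldots,v)|\gtrsim1.
\]
At a maximizer $v$ we have $\Theta(v,\ldots,v,\cdot)=\pm\lambda\langle v,\cdot\rangle$. Consequently $\lambda|v_i|\le C\,\Inf_i(Q)^{1/2}$, so that $\max_i|v_i|\lesssim\sqrt\tau$. Also, for some $a\in\R$,
\[
\partial_v^{d-1}Q(x)=\pm\lambda(\langle v,x\rangle-a)=\pm\lambda S(x).
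\]
We apply Step 5 with this $v$ and this $a$. It is then enough to prove that, at $\X$ and at $\Y$,
\begin{equation}\label{out}
\E[f(P)(1-\chi(S/b))]\lesssim\tau^{1/(2d)}.
\end{equation}

Condition on everything except $\zeta=\langle v,\G\rangle$. The expectation becomes $\int f(\pi(\zeta))w(\zeta)\,d\zeta$, where $\pi$ is a polynomial of degree at most $d$, and $w$ has bounded supremum and bounded total variation. The function $w$ is supported on two half-lines, on which
\[
|\pi^{(d-1)}|\ge2^{1-d}t\lambda b=:u^{d-1}.
\]
The set $\{|\pi'|\ge u\}$ is a union of at most $C$ intervals on which $\pi'$ is monotone. Integration by parts, with a bounded primitive of $f$, bounds its contribution by $C/u$. The rest of the support of $w$ is empty if $d=2$. If $d\ge3$, its length is at most $C(u/u^{d-1})^{1/(d-2)}=C/u$. This follows by applying to $\pi'$ the classical sublevel estimate \cite{CCW}: if $|g^{(k)}|\ge B$ on an interval, then $\{|g|\le u\}$ has length at most $C_k(u/B)^{1/k}$ there. Finally $tb=\tau^{-(d-1)/(2d)}$, so $1/u\lesssim\tau^{1/(2d)}$. This proves (\ref{out}), and hence (\ref{smooth}).\medskip

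{\bf Step 7: End of the proof}. Let $\X$ be as in Theorem \ref{main}. Combine (\ref{add}) with (\ref{slab}) and (\ref{smooth}), applied to $\X^{(1/2)}$ and $\G$. For all $f\in\mathcal F$ and $1\le t\le t_*$, we get
\begin{equation}\label{freq}
|\E f(tQ(\X))-\E f(tQ(\G))|\lesssim\min\big(t\sqrt\tau,\ \tau^{1/(2d)}\big).
\end{equation}
For low frequencies we use the usual Lindeberg estimate \cite{MOO}, which by Lemma \ref{mom} reads
\begin{equation}\label{low}
|\E\varphi(Q(\X))-\E\varphi(Q(\G))|\lesssim\sqrt\tau\,\|\varphi'''\|_\infty.
\end{equation}
From now on $C_0$ is fixed, so that $1/t_*\lesssim\sqrt\tau$.

Let $\kappa$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and put $\kappa_t(y)=t\kappa(ty)$. For a test function $\varphi$, write
\begin{equation}\label{LP}
\varphi=\varphi*\kappa+\sum_{t=2,4,\ldots,t_*}\varphi*(\kappa_t-\kappa_{t/2})+(\varphi-\varphi*\kappa_{t_*}).
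\end{equation}
The sum has at most $K$ terms.

If $\varphi$ is measurable and $|\varphi|\le1$, the term of index $t$ has the form $Cf(t\,\cdot)$ with $f\in\mathcal F$. By (\ref{low}) and (\ref{freq}), the first two parts of (\ref{LP}) contribute $\lesssim\tau^{1/(2d)}$ to $\E\varphi(Q(\X))-\E\varphi(Q(\G))$. Under the Doeblin condition, Lemma \ref{reg} bounds the expectation of the last part, at $Q(\X)$ and at $Q(\G)$, by
\[
K^C\int|\kappa(y)|\big(|y/t_*|^{1/d}+\tau\big)\,dy\lesssim\tau^{1/(2d)}.
\]
This proves (\ref{tv}).

If $\varphi$ is $1$-Lipschitz, the term of index $t$ has the form $Ct^{-1}f(t\,\cdot)$ with $f\in\mathcal F$, the last part of (\ref{LP}) is bounded by $C/t_*$, and $\|(\varphi*\kappa)'''\|_\infty\le C$. Each term thus contributes $\lesssim\sqrt\tau$, which proves (\ref{was}).

Finally, Esseen's smoothing inequality \cite[Chapter V]{Pet} gives
\[
d_{Kol}(Q(\X),Q(\G))\le C\int_0^{t_*}\big|\E e^{itQ(\X)}-\E e^{itQ(\G)}\big|\,\frac{dt}t+C\sup_y\Pb\big(|Q(\G)-y|\le1/t_*\big).
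\]
The integral is $\lesssim\tau^{1/(2d)}$ by (\ref{low}) and (\ref{freq}). The last term is at most $Ct_*^{-1/d}$, by the Carbery--Wright inequality $\Pb(|Q(\G)-y|\le\delta)\le C\delta^{1/d}$ \cite{CW}. This proves (\ref{kol}) and completes the proof.\fin

\end{document}
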